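# Ends of finite-index minimal hypersurfaces in every dimension, and the sharp spectral Ricci range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Wang proved that a finite-index minimal hypersurface has finitely many ends if the ambient manifold has nonnegative bi-Ricci curvature and dimension at most five. We prove that in every dimension it has finitely many ends of infinite volume. All ends have infinite volume in the Hong–Wang range. They also do in every dimension if the ambient manifold is closed, or complete with nonnegative sectional curvature. This removes the properness hypothesis from theorems of Li and Wang. In every ambient dimension at least six we construct stable examples with infinitely many ends of finite volume. The main tool is a finiteness and splitting theorem for $-\gamma\Delta+\mathrm{Ric}\ge0$ in the sharp range $\gamma\le\frac{n-1}{n-2}$.

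## 1. Introduction

Manifolds are smooth, connected and without boundary, and $n\ge3$. Let $(M^n,g)$ be complete. An *end* is an unbounded component of $M\setminus\Omega$, with $\Omega$ compact. Let $e(M)$ be the supremum over $\Omega$ of the number of these components. Let $e_\infty(M)$ be the same supremum, counting only components of infinite volume.

Write $\rho(x)$ for the least eigenvalue of $\mathrm{Ric}_x$, and put
$$\mathcal L_\gamma=-\gamma\Delta+\rho,\qquad \gamma_*=\frac{n-1}{n-2}.$$
We say that $\mathcal L_\gamma\ge0$ on an open set $U$ if $\int\gamma|\nabla\varphi|^2+\rho\varphi^2\ge0$ for all $\varphi\in C_c^\infty(U)$. Note that $\frac4{n-1}\le\gamma_*$, with equality only for $n=3$. For orthonormal $v,v'$, the bi-Ricci curvature is
$$\mathrm{biRic}(v,v')=\mathrm{Ric}(v,v)+\mathrm{Ric}(v',v')-\sec(v,v').$$

### Previous results

Let $\Sigma^n\to N^{n+1}$ be a complete two-sided minimal immersion of finite index. Li and Wang proved $e(\Sigma)<\infty$ when $N=\mathbb R^{n+1}$ [LW1], and when $N$ is complete with $\sec\ge0$ and the immersion is *proper* [LW2].

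Hong and Wang [HW1] proved $e(\Sigma)<\infty$ without properness when $\mathrm{biRic}\ge0$ and $n+1\le5$. They show that $e(M)<\infty$ if $\mathcal L_\gamma\ge0$ outside a compact set for some $\gamma<\frac4{n-1}$. This intrinsic result also covers $\sec\ge0$ with $n+1\le6$, the range in which [CMMR] asked for properness to be removed.

Suppose now that $\mathcal L_\gamma\ge0$ on all of $M$ and $e(M)\ge2$.

- For $\gamma<\frac4{n-1}$, $M$ is a product, by Antonelli–Pozzetta–Xu [APX] and Catino–Mari–Mastrolia–Roncoroni [CMMR].
- For $(n,\gamma)=(3,2)$, $M$ is a warped product, by Mannella–Pozzetta [MP] and Sun–Wang–Zhu [SWZ].
- For $n\ge4$, the known results reaching up to $\gamma_*$ need extra control of the potential or of a positive supersolution $u$ [LW3, CZ, CMMR, SWZ]. For example, [SWZ] assumes that $u^{-2(n-3)/(n-2)}g$ is complete.

### New results

**Theorem A.** *Let $\Sigma^n\to N^{n+1}$ be a complete two-sided minimal immersion of finite index, with unit normal $\mathbf n$. Suppose $\mathrm{biRic}_N\ge0$.*

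1. *In every dimension, $e_\infty(\Sigma)<\infty$. If $\Sigma$ is stable and $e_\infty(\Sigma)\ge2$, then $\Sigma$ is totally geodesic, $\mathrm{Ric}_N(\mathbf n,\mathbf n)=0$, and $\Sigma$ is isometric to $\mathbb R\times P$ with $P$ compact.*
2. *Every end has infinite volume, so that $e(\Sigma)=e_\infty(\Sigma)<\infty$, in each of these cases:*
   - *(a) $n+1\le5$;*
   - *(b) $N$ is complete, with sectional curvature bounded above and positive injectivity radius (for example, $N$ is closed);*
   - *(c) $N$ is complete with $\sec\ge0$.*

Case (a) recovers the theorem of Hong and Wang for $n=3,4$. Case (c) removes properness from the finiteness and splitting theorems of [LW2] in all dimensions.

**Theorem B.** *Let $M^n$ be complete and noncompact, and let $0<\gamma\le\gamma_*$.*

1. *If $\mathcal L_\gamma\ge0$ outside a compact set, then $e_\infty(M)<\infty$. If also $n=3$, then $e(M)<\infty$.*
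2. *If $\mathcal L_\gamma\ge0$ on $M$ and $e_\infty(M)\ge2$, then $(M,g)=(\mathbb R\times P,\,ds^2+f(s)^2g_P)$ with $P$ compact and $\rho=\mathrm{Ric}(\partial_s,\partial_s)$. If $\gamma<\gamma_*$, then $f$ is constant and $\mathrm{Ric}\ge0$.*

Part 2 is new for $n\ge4$ and $\gamma\ge\frac4{n-1}$. Theorems A and B are sharp in the following sense.

**Theorem C.**

1. *For $n\ge4$ and $\gamma\ge\frac4{n-1}$, there is a complete $M^n$ with $\mathcal L_\gamma\ge0$ and $e(M)=\infty$.*
2. *For $n\ge3$ and $\gamma>\gamma_*$, there is a complete $M^n$ with $\mathcal L_\gamma\ge0$ and $e_\infty(M)=\infty$.*
3. *For every $n+1\ge6$, there is a complete $N^{n+1}$ with $\mathrm{biRic}\ge0$ containing a properly embedded, two-sided, stable, totally geodesic hypersurface with infinitely many ends.*

Thus, for $\gamma>0$, the condition "$\mathcal L_\gamma\ge0$ outside a compact set" forces $e_\infty<\infty$ exactly when $\gamma\le\gamma_*$. Together with [HW1], our results show that it forces $e<\infty$ exactly when $\gamma<\frac4{n-1}$ or $(n,\gamma)=(3,2)$.

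**Corollary D.** *Let $\Sigma^n\to\mathbb R^{n+1}$ be complete, two-sided and minimal, with second fundamental form $A$. If $-\Delta-\frac{n-2}{n}|A|^2\ge0$ outside a compact set, then $\Sigma$ has finitely many ends. If this holds on all of $\Sigma$, then $\Sigma$ has one end or is a catenoid.*

Cheng and Zhou [CZ] proved the last assertion under a growth condition on $|A|$. They asked whether that condition can be removed, and [CMMR] removed it for $n=3$.

**Method.** We use weighted Busemann functions, as in [HW1, SWZ]. The new step is Lemma 3. It finds, in any set of infinite volume, poles whose weighted distance functions are almost superharmonic in an integral sense. This replaces the completeness and growth hypotheses.

## 2. Weighted geodesics

Gradients, Laplacians, volumes and the arclength $s$ refer to $g$. For a positive $C^2$ function $w$, put
$$\mathcal R_\gamma(w)=\rho-\Delta\log w-\gamma^{-1}|\nabla\log w|^2 .$$
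This is nondecreasing in $\gamma$, and $\mathcal R_\gamma(u^\gamma)=\mathcal L_\gamma u/u$.

We use the criterion of Fischer-Colbrie and Schoen [FS]. On a noncompact domain, a Schrödinger operator with locally Lipschitz potential is nonnegative if and only if it has a positive $C^2$ solution, or equivalently a positive supersolution.

The function $\rho$ is locally Lipschitz. Applying the criterion on each component and patching with a constant, the hypothesis of Theorem B(1) gives a compact set $K$ and a positive $w\in C^2(M)$ with
$$\mathcal R_{\gamma_*}(w)\ge\mathcal R_\gamma(w)\ge0\quad\text{on }M\setminus K. \tag{1}$$
In Theorem B(2) we can take $K=\emptyset$.

Lemmas 1 and 2 are versions of known comparison results; see [WY], [HW2, §§2–3] and [SWZ]. We include the proofs. Put
$$\kappa=\frac{n-3}{n-1}\in[0,1).$$

**Lemma 1.** *Let $r$ be smooth on an open set, with $|\nabla r|=w>0$. Put $\nu=\nabla r/w$, and let a prime denote differentiation along $\nu$. Put*
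$$H=\operatorname{div}\nu,\qquad Y=(\log w)',\qquad Z=H+Y=\Delta r/w.$$
*Let $II$ be the second fundamental form of the level sets of $r$, $II^\circ$ its trace-free part, and $\nabla^\top$ the gradient along the level sets. Then*
$$Z'+Q=-\mathcal R_\gamma(w)-\big(\mathrm{Ric}(\nu,\nu)-\rho\big)-|II^\circ|^2-\gamma^{-1}|\nabla^\top\log w|^2, \tag{2}$$
*where*
$$Q=\frac{H^2}{n-1}+HY+\frac{Y^2}{\gamma}=\frac{Z^2}{n-1}+\kappa YZ+\Big(\frac1\gamma-\frac1{\gamma_*}\Big)Y^2 .$$

*Proof.* Differentiating $|\nabla r|^2=w^2$ gives $\nabla^2r(\nu,\cdot)=dw$. The tangential block of $\nabla^2r$ is $w\,II$. Hence
$$|\nabla^2r|^2=|\nabla w|^2+|\nabla^\top w|^2+w^2|II|^2,$$
and Bochner's formula for $r$ becomes
$$\Delta w/w=|\nabla^\top\log w|^2+|II|^2+Z'+YZ+\mathrm{Ric}(\nu,\nu).$$
Now substitute $\Delta w/w=\rho-\mathcal R_\gamma(w)+(1-\gamma^{-1})|\nabla\log w|^2$ and $|II|^2=|II^\circ|^2+H^2/(n-1)$. The second formula for $Q$ follows from $H=Z-Y$. ∎

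For the rest of this section, let $S>0$ and let $v$ be a smooth positive function on $M$ with
$$\mathcal R_{\gamma_*}(v)\ge-(n-1)S^{-2}v^{-2\kappa}\quad\text{on }M\setminus K. \tag{3}$$
The error term will let us smooth the function $w$ in (1). Define a length element and a measure by
$$d\sigma=v^{-\kappa}\,ds,\qquad dm=v^{1-\kappa}\,d\mathrm{vol}.$$

The metric $v^2g$ may be incomplete. Call a compact $v^2g$-geodesic segment *regular* if it lies in $M\setminus K$ and none of its points is conjugate to its initial point. Let $B_S(q)$ be the set of endpoints of regular segments that start at $q$ and have $\sigma$-length less than $S$.

The relation $x\in B_S(q)$ is **symmetric**, because the absence of conjugate points is equivalent to positive definiteness of the index form. It defines an open subset of $M\times M$. Indeed, the admissible initial vectors form an open subset of $TM$, on which $(q,\xi)\mapsto(q,\exp_q\xi)$ is a local diffeomorphism.

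**Lemma 2.** *Assume (3).*

*(i) Let $r$ be smooth with $|\nabla r|=v$ near an integral curve of $\nabla r$ in $M\setminus K$, except possibly at its initial point. If the curve has $\sigma$-length $\sigma$ and ends at $x$, then*
$$\Delta r(x)\le(n-1)\,v(x)^{1-\kappa}\,(\sigma^{-1}+S^{-1}).$$

*(ii) For all $q$, we have $m(B_S(q))\le C_n\,v(q)^{n-2}S^n$.*

*Proof.* Put $\lambda=v^\kappa Z$. By (3), and (2) with $\gamma=\gamma_*$,
$$\frac{d\lambda}{d\sigma}=v^{2\kappa}(Z'+\kappa YZ)\le-\frac{\lambda^2}{n-1}+\frac{n-1}{S^2}.$$
Riccati comparison gives $\lambda\le\frac{n-1}{S}\coth(\sigma/S)$, whatever the initial behaviour of $\lambda$. Since $\Delta r=v^{1-\kappa}\lambda$ and $\coth t\le1+1/t$, (i) follows.

For (ii), parametrize the regular segments from $q$ by their $g$-unit initial direction $\theta$ and by $s$. These are local coordinates in which $\partial_s=\nu$, with $r$ the polar radius of $v^2g$. Write $d\mathrm{vol}=J\,ds\,d\theta$. Then $\partial_s\log J=H$, so $\frac{d}{d\sigma}\log(vJ)=\lambda$. Therefore
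$$vJ\big/\big(S\sinh(\sigma/S)\big)^{n-1}$$
is nonincreasing.

As $s\to0$, we have $J\sim s^{n-1}$ and $\sigma\sim v(q)^{-\kappa}s$. So the initial value of this ratio is $v(q)^{1+(n-1)\kappa}=v(q)^{n-2}$. Since $dm=vJ\,d\sigma\,d\theta$, the area formula gives (ii). ∎

**Lemma 3 (choice of poles).** *Assume (3). Let $D$ be compact, and let $E$ be an open set of infinite volume. Then*
$$\inf_{q\in E}\mathrm{vol}\big(B_S(q)\cap D\big)=0.$$
*If $n=3$, this holds for every unbounded $E$.*

*Proof.* Suppose not. Since $m$ and $\mathrm{vol}$ are comparable on $D$, there is $c>0$ with $m(B_S(q)\cap D)\ge c$ for all $q\in E$.

Lemma 2(ii) then gives $v(q)^{n-2}\ge c/(C_nS^n)$ on $E$. Thus $v$ is bounded below on $E$, and so $m(E)=\infty$. On the other hand, symmetry, Tonelli's theorem and Lemma 2(ii) give
$$c\,m(E)\le\int_E m(B_S(q)\cap D)\,dm(q)\le\int_D m(B_S(x))\,dm(x)\le C_nS^n\int_Dv^{n-2}\,dm<\infty .$$
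This is a contradiction.

If $n=3$, then $\sigma=s$, so $B_S(q)\cap D=\emptyset$ once $d_g(q,D)\ge S$. ∎

## 3. Proof of Theorem B

Fix $w$ and $K$ as in (1). Fix $o\in M$, and let $D_R$ be the closed $g$-ball of radius $R$ about $o$. Let $\Omega$ be compact, and let $E_1,\dots,E_k$ be distinct components of $M\setminus\Omega$ of infinite volume. If $n=3$, we only require them to be unbounded.

**Proposition 4.** *There are smooth positive functions $w_j\to w$ (locally uniformly), with $w_j^2g$ complete, and points $q_j^i\in E_i\setminus D_{j+1}$ with the following property. Let $d_j$ be the distance of $w_j^2g$, and put $r_j^i=d_j(q_j^i,\cdot)$.*

*Let $U\Subset M$ be open. Suppose that, along a subsequence, all $d_j$-minimizing geodesics from $q_j^i$ to points of $U$ avoid $K$. Then, along that subsequence,*
$$\limsup_{j}\int r_j^i\,\Delta\varphi\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(U).$$

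*Proof.* **Construction.** Fix $j$. Smooth functions are dense in the fine $C^2$ topology. So there is a smooth $v$ with $|\log v-\log w|\le1/j$ on $M$ that satisfies (3) with $S=j$. By Lemma 3, choose $q_j^i\in E_i\setminus D_{j+1}$ so that the sets $B^i=B_j(q_j^i)$, defined using $v$, satisfy
$$\mathrm{vol}(B^i\cap D_j)<1/j. \tag{4}$$

Choose $R$ so that $D_R$ contains all the $q_j^i$. Put $\ell=2R\max_{D_R}v$, and choose $T\ge1$ with $T^{1+\kappa}\ge j\ell^\kappa$. Let $w_j$ be smooth and positive, equal to $v$ on $D_{R+T+1}$, and equal to $1$ outside a compact set. Then $w_j^2g$ is complete. Joining points through $o$ shows that $D_R$ has $d_j$-diameter at most $\ell$.

**Estimate.** Take $j$ in the subsequence with $U\subset D_j$. Let $x\in U$ lie outside the $d_j$-cut locus of $q_j^i$. Let $c$ be the minimizing geodesic from $q_j^i$ to $x$, and let $c_0$ be its longest final piece contained in $D_{R+T}$. Since $w_j=v$ near $c_0$, Lemma 2(i) applies to $r_j^i$ along $c_0$.

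The curve $c_0$ contains the final piece of $c$ of $g$-length $1$. Hence $\sigma(c_0)\ge c_U>0$, with $c_U$ independent of $j$.

We claim that $\sigma(c_0)\ge j$ if $x\notin B^i$. If $c_0=c$, then $c$ is a regular segment for $v$, and the claim follows from the definition of $B^i$. Otherwise $c_0$ has $g$-length at least $T$, and Hölder's inequality gives
$$j\ell^\kappa\le T^{1+\kappa}\le\Big(\int_{c_0}v\,ds\Big)^{\kappa}\int_{c_0}v^{-\kappa}\,ds\le\ell^\kappa\,\sigma(c_0).$$
This proves the claim. Consequently
$$\Delta r_j^i\le C_U\big(j^{-1}+\mathbf 1_{B^i}\big)\quad\text{a.e. in }U,$$
with $C_U$ independent of $j$.

The distance function of a smooth complete metric is locally semiconcave away from its pole. So the singular part of the distribution $\Delta r_j^i$ is nonpositive, and the inequality holds in the sense of distributions. By (4), its right side tends to zero in $L^1(U)$. ∎

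Normalize by setting
$$b_j^i=r_j^i-\min_Kr_j^i\quad\text{if }K\neq\emptyset,\qquad b_j^i=r_j^i-r_j^i(o)\quad\text{if }K=\emptyset .$$
After passing to a subsequence, $b_j^i\to b^i$ locally uniformly for each $i$. Each $b^i$ is $1$-Lipschitz for the length distance $d_w$ of $w^2g$.

Let $i\ne l$. The function $b_j^i+b_j^l$ attains its global minimum along a minimizing geodesic from $q_j^i$ to $q_j^l$. That geodesic meets the compact set $\Omega$. Passing to the limit,
$$b^i+b^l\ \text{ attains its infimum over }M\text{ at a point of }\Omega. \tag{5}$$

### Proof of Theorem B(1)

We may assume $K\ne\emptyset$. Then each $b^i$ is nonnegative on $K$. We claim that
$$b^i+b^l\ge0\quad\text{on }M\qquad(i\ne l). \tag{6}$$

Suppose that a minimizing geodesic from $q_j^i$ to $x$ passes through a point $z\in K$. Then
$$b_j^i(x)=b_j^i(z)+d_j(z,x)\ge d_j(z,x),\qquad b_j^l(x)\ge b_j^l(z)-d_j(z,x)\ge-d_j(z,x).$$
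So $b_j^i(x)+b_j^l(x)\ge0$. The same holds with $i$ and $l$ exchanged.

Proposition 4 therefore applies to both indices on every open $U\Subset W:=\{b^i+b^l<0\}$. Hence $b^i+b^l$ is weakly superharmonic on $W$. If $W\neq\emptyset$, then by (5) the minimum set of $b^i+b^l$ is nonempty, closed in $M$, and contained in $W$. It is open by the strong minimum principle, so it is all of $M$. This contradicts $K\cap W=\emptyset$ and proves (6).

We finish with a packing argument, in the spirit of [Cai, BZ, HW1]. Let $K_t$ denote the closed $t$-neighbourhood of $K$ for $g$, and put $\delta=\min_{K_1}w$. On a $d_j$-shortest geodesic from $q_j^i$ to $K$, take the point at $g$-arclength $1$ before the end. It lies in $K_1$, and $b_j^i\le-\min_{K_1}w_j$ there. In the limit we obtain $p_i\in K_1$ with $b^i(p_i)\le-\delta$.

For $l\ne i$, (6) gives $b^l(p_i)\ge\delta$, while $b^l(p_l)\le-\delta$. Hence
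$$d_w(p_i,p_l)\ge2\delta .$$
So $k$ is at most the largest cardinality of a $2\delta$-separated subset of the compact metric space $(K_1,d_w)$. This bound does not depend on $\Omega$. ∎

### Proof of Theorem B(2)

Now $K=\emptyset$ and $k=2$. By Proposition 4, $b^1$ and $b^2$ are superharmonic on $M$. By (5), their sum is constant. Hence $b=b^1$ is harmonic and smooth, and $|\nabla b|\le w$.

Fix $x\in M$ and $t>0$. Go back a $g$-arclength $t$ along a minimizing geodesic from $q_j^1$ to $x$, and pass to the limit. This gives a point $y$ with
$$d_g(x,y)\le t,\qquad b(y)\le b(x)-t\min_{d_g(x,\cdot)\le t}w .$$
Letting $t\to0$ shows that $|\nabla b|=w$. In particular $w$ is smooth.

Apply Lemma 1 to $r=b$, for which $Z=0$. The left side of (2) is nonnegative, and each term on the right is nonpositive. Therefore
$$\mathcal R_\gamma(w)=0,\quad \mathrm{Ric}(\nu,\nu)=\rho,\quad \nabla^\top w=0,\quad II=-\frac{Y}{n-1}\,g,\quad(\gamma_*-\gamma)Y=0. \tag{7}$$

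The one-form $db/w$ dual to $\nu$ is thus closed. Since $|\nu|=1$, this form is preserved by the flow $\Phi_s$ of $\nu$, and the flow is complete. So $\Phi_s$ permutes the components of the level sets of $b$.

Let $P$ be one such component. The map $\Phi:\mathbb R\times P\to M$ is a local diffeomorphism. It is injective because $b(\Phi_s(p))$ is independent of $p$ and strictly increasing in $s$. The images obtained from different components are open, cover $M$, and are equal or disjoint. So $\Phi$ is also onto.

By (7), $w=w(s)$ and $g=ds^2+w(s)^{-2/(n-1)}g_P$. The manifold $P$ is compact, since otherwise $\mathbb R\times P$ has one end. If $\gamma<\gamma_*$, then $Y=0$, so $w$ is constant and $\rho=\mathcal R_\gamma(w)=0$. ∎

## 4. Minimal hypersurfaces

Let $F:\Sigma\to N$ be the immersion, and put $V=|A|^2+\mathrm{Ric}_N(\mathbf n,\mathbf n)$. Since $A$ is trace-free, $|A\xi|^2\le\frac{n-1}n|A|^2$ for every unit $\xi\in T\Sigma$. The Gauss equation gives
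$$\mathrm{Ric}_\Sigma(\xi,\xi)+V=\mathrm{biRic}_N(\xi,\mathbf n)+|A|^2-|A\xi|^2\ge|A|^2/n. \tag{8}$$
Thus $\mathcal L_1\ge0$ on every stable open subset of $\Sigma$.

Finite index implies stability outside a compact set. Otherwise there would be infinitely many destabilizing functions with disjoint supports.

### Proof of Theorem A(1)

Since $1<\gamma_*$, Theorem B gives both the finiteness and the splitting $\Sigma=\mathbb R\times P$. In the split case, (8) with $\xi=\partial_s$ gives $V\ge|A|^2/n$. Testing stability with cutoffs $\varphi(s/R)$ and letting $R\to\infty$ gives $V\equiv0$. Hence $A=0$ and $\mathrm{Ric}_N(\mathbf n,\mathbf n)=0$. ∎

### Proof of Theorem A(2a)

Take a smooth positive $w$ on $\Sigma$ with $\Delta w+Vw=0$ outside a nonempty compact set $K$. Then $\mathcal R_1(w)=\rho+V\ge0$ outside $K$. Since $K$ may be enlarged, it suffices to show that each unbounded component $E$ of $\Sigma\setminus K$ has infinite volume.

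Let $\mu$ and $\mu'$ be the minimum and maximum of $w$ on $K_3$. Given $R\ge1$, choose a smooth positive $\hat w$ that equals $w$ on $K_{2R+3}$ and equals $1$ outside a compact set. Choose $q\in E\setminus K_{2R+3}$, and let $r$ be the $\hat w^2g$-distance from $q$. As in §3, there is $p\in K_1$ with $r(p)\le\min_Kr-\mu$.

Let $U\subset K_2$ be the open $g$-ball of radius $\mu/\mu'$ about $p$, with the cut locus of $q$ removed. Its volume is bounded below independently of $R$. On $U$ we have $|r-r(p)|<\mu$, and so $r<\min_Kr$. Hence the minimizing geodesics from points of $U$ to $q$ avoid $K$ and lie in $E$.

These geodesics are integral curves of $\nu=-\nabla r/\hat w$. Let $\Phi_s$ be the flow of $\nu$. On $U$ it is defined, smooth and injective for $0\le s\le2R$, and it stays in $K_{2R+2}$.

Apply Lemma 1 to $-r$ with $\gamma=1$. Since $n\le4$,
$$-Z'\ge\tfrac13H^2+HY+Y^2\ge\max\big\{\tfrac14Z^2,\ (Y+\tfrac12H)^2\big\}.$$
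The first bound, used on $[0,2R]$, gives $-4/R\le Z(s)\le4/s$ for $0<s\le R$. The second gives
$$(sZ)'\le\tfrac12H+(Y+\tfrac12H)-s(Y+\tfrac12H)^2\le\tfrac12H+\tfrac1{4s}.$$
Hence $\int_1^sH\ge-16-\frac12\log s$ for $1\le s\le R$. Also
$$\int_0^1H=\int_0^1(Z-Y)\ge-4-\log(\mu'/\mu).$$
So for $1\le s\le R$ the Jacobian $\exp\int_0^sH$ of $\Phi_s$ is at least $cs^{-1/2}$, with $c>0$ independent of $R$.

An integral curve of $\nu$ spends total time at most $2$ in $U$. Indeed, $r$ decreases along it, at rate at least $\mu$ in $U$, and the oscillation of $r$ on $U$ is at most $2\mu$. By Tonelli's theorem,
$$2\,\mathrm{vol}(E)\ge\int_1^R\mathrm{vol}(\Phi_sU)\,ds\ge c'(\sqrt R-1).$$
Letting $R\to\infty$ gives $\mathrm{vol}(E)=\infty$. ∎

### Proof of Theorem A(2b)

This is the standard monotonicity argument, and it does not use stability. Let $x\in\Sigma$, and let $\bar d$ be the distance in $N$ from $F(x)$. Hessian comparison and minimality give constants $t_0,C>0$, independent of $x$, such that
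$$\Delta(\bar d^{\,2}/2)\ge n(1-Ct^2),\qquad|\nabla(\bar d^{\,2}/2)|\le t$$
on the intrinsic ball of radius $t\le t_0$ about $x$.

By the divergence theorem, the volume $\mathsf v(t)$ of this ball satisfies $t\mathsf v'\ge n(1-Ct^2)\mathsf v$ almost everywhere. Hence $\mathsf v(t_0)\ge c>0$, uniformly in $x$. Every end contains infinitely many disjoint balls of radius $t_0$, so it has infinite volume. ∎

For arbitrary $N$, the same argument applies to any end whose image is relatively compact.

### Proof of Theorem A(2c)

By (b), we may assume that $N$ is noncompact. As in [LW2], we use convexity of Busemann functions.

Let $\beta$ be the supremum of the functions $\lim_{t\to\infty}(t-d_N(\cdot,c(t)))$ over all rays $c$ from a fixed point. By [CG], $\beta$ is convex and $1$-Lipschitz, with compact sublevel sets. By Hessian comparison, each Busemann function has at every point smooth lower support functions with Hessian at least $-\varepsilon$. So it restricts to a subharmonic function on the minimal hypersurface $\Sigma$. The continuous supremum $\beta\circ F$ is then subharmonic too.

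Suppose that an end $E$ has finite volume. Choose $c_1>\max_{\partial E}\beta\circ F$. Put $f=(\beta\circ F-c_1)_+$ on $E$ and $f=0$ elsewhere. Then $f$ is subharmonic on $\Sigma$ and $|\nabla f|\le1$.

Test against $\varphi_R\arctan f$, where $\varphi_R\uparrow1$ are compactly supported cutoffs with $|\nabla\varphi_R|\le1/R$. This gives
$$\int\varphi_R\frac{|\nabla f|^2}{1+f^2}\le\frac{\pi}{2R}\,\mathrm{vol}(E)\longrightarrow0 .$$
So $f\equiv0$, and $F(E)$ is relatively compact. The remark after (b) now gives $\mathrm{vol}(E)=\infty$, a contradiction. ∎

### Proof of Corollary D

All ends have infinite volume, by the proof of (b). If $u>0$ solves $\Delta u+\frac{n-2}n|A|^2u=0$, then $w=u^{\gamma_*}$ satisfies
$$\mathcal R_{\gamma_*}(w)=\rho+\tfrac{n-1}n|A|^2\ge0 .$$
The first assertion follows from Theorem B(1).

Suppose that $u$ is defined on all of $\Sigma$ and that $\Sigma$ has at least two ends. Then (7) gives $\rho=-\frac{n-1}n|A|^2$. Equality in $|A\xi|^2\le\frac{n-1}n|A|^2$ means that, at every point, some principal curvature has multiplicity at least $n-1$. For $n\ge3$, a complete minimal hypersurface of $\mathbb R^{n+1}$ with this property is a hyperplane or a catenoid ([dCD]; see the proof of [TZ, Theorem 3.1]). A hyperplane has one end. ∎

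## 5. Proof of Theorem C

We replace arbitrarily small round balls by complete ends. Related constructions are the examples in [X, APX] for $\gamma\ge\frac4{n-1}$, and the connected sums of Antonelli and Xu [AX] for $\gamma>\gamma_*$. Part 2 is a variant of the latter.

### 5.1. Replacing a round ball by an end

On $\mathbb R\times S^{n-1}$, consider $g=a(\tau)^2(d\tau^2+g_{S^{n-1}})$ and $w=w(\tau)$. Put $x=-\dot a/a$ and $y=\dot w/w$. The radial and tangential sectional curvatures are $\dot x/a^2$ and $(1-x^2)/a^2$. Also $a^2\Delta\log w=\dot y-(n-2)xy$. Hence
$$a^2\mathcal R_\gamma(w)=\min\big\{\Theta_\gamma,\ \Theta_\gamma+(n-2)(1-x^2-\dot x)\big\},$$
where
$$\Theta_\gamma=(n-1)\dot x-\dot y+(n-2)xy-y^2/\gamma .$$
So $\mathcal R_\gamma(w)\ge0$ follows from
$$\Theta_\gamma\ge0,\qquad\dot x\le1-x^2. \tag{9}$$

The unit sphere with $w=1$ corresponds to $a=1/\cosh\tau$, $x=\tanh\tau$, $y=0$. In it, $\{\tau>\tau_0\}$ is a punctured ball, which is small when $\tau_0$ is large. Given $\tau_0>0$, we change $(x,y)$ on $\{\tau>\tau_0\}$ and recover $a$ and $w$ by integration.

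Let $\eta>0$ be small, and define $h:[0,1]\to[0,\eta]$ in two cases.

- **Case I: $n\ge4$ and $\gamma=\frac4{n-1}$.** Let $h$ be smooth, concave and nondecreasing, with $h(x)=2x$ near $0$ and $h=\eta$ on $[\eta,1]$. Put $x_\infty=0$.
- **Case II: $\gamma>\gamma_*$.** Let $h\equiv\eta$. Put $x_\infty=\frac{\eta}{(n-2)\gamma}$, so that $x_\infty<\frac\eta{n-1}$.

Define
$$G(x)=-\frac{h(x)\big((n-2)x-h(x)/\gamma\big)}{n-1-h'(x)} .$$
In both cases $G(x_\infty)=0$ and $G<0$ on $(x_\infty,1]$. In Case I this follows from $h\le2x$ and $h'\le2$, and we also have
$$G\ge-\tfrac{n-2}{n-3}\,xh,\qquad G(x)=-x^2\ \text{ near }0. \tag{10}$$
Whenever $y=h(x)$,
$$\Theta_\gamma=\big(n-1-h'(x)\big)\big(\dot x-G(x)\big). \tag{11}$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

*First stage.* For $\tau\le\tau_0+1$, put $x=\tanh\tau$ and $y=\eta\chi(\tau-\tau_0)$. On $[\tau_0,\tau_0+1]$ we have $\Theta_\gamma=(n-1)(1-x^2)+O(\eta)$. So (9) holds for small $\eta$. We also require
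$$\eta<\tanh\tau_0,\qquad\eta\le1-\tanh^2(\tau_0+2).$$

*Second stage.* For $\tau\ge\tau_0+1$, put $y=h(x)$ and solve
$$\dot x=(1-\chi_1)(1-x^2)+\chi_1G(x),\qquad\chi_1=\chi(\tau-\tau_0-1).$$
This joins the first stage smoothly. By ODE comparison, $x_\infty<x\le\tanh(\tau_0+2)$, and $x$ decreases to $x_\infty$ for $\tau\ge\tau_0+2$. Since $G(x)\le\dot x\le1-x^2$, (11) gives (9).

In Case I we stop here. Eventually $\dot x=-x^2$, so $a=c/(\tau-\tau_*)$ for constants $c>0$ and $\tau_*$. The end is complete because $\int a\,d\tau=\infty$. It has finite volume because $\int a^n\,d\tau<\infty$.

*Third stage (Case II only).* Choose $\tau_1\ge\tau_0+2$ with $x(\tau_1)<\frac{\eta}{n-1}$. On $[\tau_1,\tau_1+1]$, keep $y=\eta$ and use the equation $\dot x=(1-\chi(\tau-\tau_1))G(x)$ instead. Then (9) still holds, and $x$ becomes a constant $x_1\in(x_\infty,\frac\eta{n-1})$.

For $\tau\ge\tau_1+1$, put $(x,y)=(\psi x_1,\psi\eta)$ with $\psi=1-\chi(\tau-\tau_1-1)$. Then $\dot x\le0$ and
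$$\Theta_\gamma=\dot\psi\,\big((n-1)x_1-\eta\big)+\psi^2\eta\,\big((n-2)x_1-\eta/\gamma\big)\ge0 .$$
Eventually $x=y=0$. So the end is a half-cylinder, which is complete and has infinite volume.

### 5.2. Infinitely many ends

Choose $k_j>0$ so that $j^2k_j$ is strictly increasing and less than $\frac12$. Let $\theta:[0,\infty)\to[0,\frac12]$ be smooth and nondecreasing, with $\theta=0$ near $0$ and $\theta(t)=k_jt^2$ near each positive integer $j$. Solve $f'=\sqrt{1-\theta(f)}$ with $f(0)=0$.

The metric $dr^2+f(r)^2g_{S^{n-1}}$ on $\mathbb R^n$ is smooth and complete. Its radial and tangential curvatures are $\theta'(f)/(2f)$ and $\theta(f)/f^2$. These are nonnegative, and both equal $k_j$ near $\{f=j\}$.

For each $j$, choose a small round ball of curvature $k_j$ inside $\{|f-j|<\frac14\}$. Replace it by a rescaled copy of the end from §5.1, and put $w=1$ outside these balls.

The resulting manifold $M$ is complete. Indeed, a divergent path either goes out along one inserted end, or crosses infinitely many unchanged annuli of width at least $\frac12$. Moreover $\mathcal R_\gamma(w)\ge0$ everywhere, so $\mathcal L_\gamma\ge0$.

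Case I proves part 1, since $\mathcal L_\gamma\ge0$ persists when $\gamma$ increases. Case II proves part 2.

### 5.3. The ambient manifold

Let $n\ge5$, and take $(M,g,w)$ from Case I. The warped product
$$N=(M\times\mathbb R,\ g+w^2dt^2)$$
is complete. The slice $M\times\{0\}$ is properly embedded, two-sided and totally geodesic. On it $\mathrm{Ric}_N(\mathbf n,\mathbf n)=-\Delta w/w$. So $w$ is a positive Jacobi function, and the slice is stable.

It remains to check that $\mathrm{biRic}_N\ge0$. Outside the inserted ends, $N$ has $\sec\ge0$.

On an inserted end, use the orthonormal frame $e_\tau,e_t,e_i$, where the $e_i$ are tangent to $S^{n-1}$. The curvature operator is diagonal in the associated basis of $\Lambda^2$. The sectional curvatures are given by
$$a^2K_{ij}=1-x^2,\quad a^2K_{\tau i}=\dot x,\quad a^2K_{ti}=xy,\quad a^2K_{\tau t}=-(\dot y+xy+y^2).$$
Because the curvature operator is diagonal,
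$$\mathrm{biRic}(v,v')=\sum_{\alpha<\beta}\mathrm{biRic}(e_\alpha,e_\beta)\,(v\wedge v')_{\alpha\beta}^2$$
for orthonormal $v,v'$. So it suffices to check the coordinate planes:
$$\begin{aligned}
a^2\,\mathrm{biRic}(e_\tau,e_t)&=\Theta_1,\\
a^2\,\mathrm{biRic}(e_i,e_t)&=\Theta_1+(n-2)(1-x^2-\dot x),\\
a^2\,\mathrm{biRic}(e_\tau,e_i)&=\Theta_1+(n-2)(1-x^2-xy),\\
a^2\,\mathrm{biRic}(e_i,e_j)&=(2n-5)(1-x^2)+2\dot x+2xy .
\end{aligned}$$

Since $n\ge5$, we have $\Theta_1\ge\Theta_{4/(n-1)}\ge0$. With (9), this handles the first two lines. For $\tau\ge\tau_0$ we have $0\le xy\le\eta\le1-x^2$, which handles the third.

Finally, $\dot x\ge-\frac32xy$. This is clear in the first stage, and follows from (10) in the second. So the last line is at least $5(1-x^2)-xy\ge0$. This proves part 3. ∎

## References

- [APX] G. Antonelli, M. Pozzetta, K. Xu, *A sharp spectral splitting theorem*, arXiv:2412.12707.
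- [AX] G. Antonelli, K. Xu, *Connected sum of manifolds with spectral Ricci lower bounds*, Proc. Amer. Math. Soc.
- [BZ] Y. Bi, J. Zhu, *Curvature-free effects from volume growth and ends-counting and their applications*, arXiv:2605.12403.
- [Cai] M. Cai, *Ends of Riemannian manifolds with nonnegative Ricci curvature outside a compact set*, Bull. Amer. Math. Soc. 24 (1991).
- [CMMR] G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, *Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces*, arXiv:2412.12631.
- [CG] J. Cheeger, D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972).
- [CZ] X. Cheng, D. Zhou, *Manifolds with weighted Poincaré inequality and uniqueness of minimal hypersurfaces*, Comm. Anal. Geom. 17 (2009).
- [dCD] M. do Carmo, M. Dajczer, *Rotation hypersurfaces in spaces of constant curvature*, Trans. Amer. Math. Soc. 277 (1983).
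- [FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).
- [HW1] H. Hong, G. Wang, *Spectral splitting theorem and ends of minimal hypersurfaces*, arXiv:2605.14931.
- [HW2] H. Hong, G. Wang, *Mixed radial volume comparison under spectral Ricci bounds*, arXiv:2609.02430.
- [LW1] P. Li, J. Wang, *Minimal hypersurfaces with finite index*, Math. Res. Lett. 9 (2002).
- [LW2] P. Li, J. Wang, *Stable minimal hypersurfaces in a nonnegatively curved manifold*, J. Reine Angew. Math. 566 (2004).
- [LW3] P. Li, J. Wang, *Weighted Poincaré inequality and rigidity of complete manifolds*, Ann. Sci. École Norm. Sup. 39 (2006).
- [MP] S. Mannella, M. Pozzetta, *Sharp warped product spectral splitting and applications*, arXiv:2612.02254.
- [SWZ] Y. Sun, C. Wang, G. Zhu, *Warped product splitting under spectral Ricci curvature*, arXiv:2611.40893.
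- [TZ] L.-F. Tam, D. Zhou, *Stability properties for the higher dimensional catenoid in $\mathbb R^{n+1}$*, arXiv:0708.3310.
- [WY] W. Wylie, D. Yeroshkin, *On the geometry of Riemannian manifolds with density*, arXiv:1602.08000.
- [X] K. Xu, *Dimension constraints in some problems involving intermediate curvature*, Trans. Amer. Math. Soc. 378 (2025).
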